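\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=20truemm,right=20truemm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\umod}{\underline{mod}}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\can}{can}
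\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{length}

\title{The higher $K$-groups of the stable categories of mesh algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asai computed the Grothendieck group of the stable module category of every finite-dimensional mesh algebra. We compute all the higher algebraic $K$-groups of these categories over every perfect field, with no restriction on the characteristic. Besides the $K$-groups of the field, the answer involves differential forms in characteristic zero and Witt vectors in positive characteristic. Their multiplicities and lengths are read off from the determinant of the graded Cartan matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field and $\Lambda$ a finite-dimensional self-injective $k$-algebra. The stable category $\umod\Lambda$ is the Verdier quotient $D^{\mathrm b}(\module\Lambda)/K^{\mathrm b}(\proj\Lambda)$, and its Grothendieck group is the cokernel of the Cartan matrix. This group is the first of a sequence of groups $K_n(\umod\Lambda)$, $n\ge0$, the algebraic $K$-groups of the corresponding dg quotient. The higher groups depend on the multiplication of $\Lambda$ and on the characteristic of $k$, and they are much harder to compute.

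We study them for \textit{mesh algebras}. The finite-dimensional ones come from the translation quivers $\Z\Delta/\langle g\rangle$, where $\Delta$ is a simply-laced Dynkin diagram and $g$ is an automorphism of infinite order \cite[Theorem 3.1]{Dugas}. They form ten families and include the preprojective algebras of Dynkin type. Asai \cite[Theorem 1.1]{Asai} determined $K_0(\umod\Lambda)$ for all ten families. Our purpose is to extend his theorem from $n=0$ to every $n$.

We need some notation. Assume $\Delta\ne A_1$, since otherwise $\umod\Lambda=0$. Let $h$ be the Coxeter number of $\Delta$. Grade $\Lambda$ by path length, and let $J$ be its radical and $C(x)$ its graded Cartan matrix. Define integers $\varepsilon_l$ and $\chi_j$ by
\begin{equation}\label{chi}
\det C(x)=\prod_{l\ge1}(1-x^l)^{\varepsilon_l},\qquad \chi_j=-\sum_{l\mid j}\varepsilon_l\quad(j\ge1).
\end{equation}
The determinant is given explicitly in Lemma \ref{det}. When $\chi_j\ne0$, we put
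\begin{equation}\label{dj}
d_j=\begin{cases}
3j/h-1 & (h\mid j),\\
\text{the element $d$ of $\{3\lfloor j/h\rfloor,\ 3\lfloor j/h\rfloor+1\}$ with $(-1)^d\chi_j>0$} & (h\nmid j).
\end{cases}
\end{equation}
Suppose that $k$ is perfect of characteristic $p$, and let $S$ be a finite set of positive integers. Divide $S$ into classes, two integers being in the same class if their ratio is a power of $p$. We put
\[
\WW_S(k)=\bigoplus_{\text{classes }I}W_{|I|}(k),
\]
where $W_s(k)$ is the group of Witt vectors of length $s$. If $S$ is closed under taking divisors, this is the usual group of big Witt vectors.

\begin{Th}\label{main}
Let $\Lambda$ be a finite-dimensional mesh algebra over $k$ with $\Delta\neq A_1$, and let $K_0(\umod\Lambda)\cong\Z^\rho\oplus\bigoplus_i\Z/q_i$, with $q_i\ge2$, be the group given in \cite[Theorem 1.1]{Asai}. For every $n\ge1$ we have
\[
K_n(\umod\Lambda)\cong\bigl(K_n(k)\oplus K_{n-1}(k)\bigr)^\rho\oplus\bigoplus_iK_n(k;\Z/q_i)\oplus K_{n-1}(\Lambda,J).
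\]
Here $K_0(\Lambda,J)=0$, and for $n\ge1$ the relative $K$-groups are as follows.
\begin{itemize}
\item[(1)] If $k$ has characteristic zero, then
\[
K_n(\Lambda,J)\cong\bigoplus_{j\,:\,\chi_j\ne0,\ d_j<n}\bigl(\Omega_{k/\Q}^{\,n-1-d_j}\bigr)^{|\chi_j|}.
\]
\item[(2)] If $k$ is perfect of characteristic $p>0$, then
\[
K_n(\Lambda,J)\cong\bigoplus_{i\ge1}\WW_{S(n,i)}(k),\qquad
S(n,i)=\{\,j\ge1\mid(-1)^{n-1}\chi_j\ge i,\ d_j<n\,\}.
\]
\end{itemize}
\end{Th}

No prime is excluded in (2): $p$ may be bad for $\Delta$, and it may divide $h$ or the order of $\tau$. Since $K_n(\Lambda)=K_n(\Lambda/J)\oplus K_n(\Lambda,J)$, the theorem also gives the $K$-groups of the mesh algebras themselves. Over a finite field all terms are explicit; see Corollary \ref{finite}. Over an imperfect field the summand $K_{n-1}(\Lambda,J)$ is a $p$-primary torsion group \cite{Weibel}, and we do not determine it.

The proof has two ingredients. The first concerns the part $\HH_n(\Lambda)_j$ of weight $j$ of the Hochschild homology over $k$.

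\begin{Th}\label{pure}
Let $\Lambda$ be as above, over any field. For every $j\ge1$ there is an integer $d_j$ such that $\HH_n(\Lambda)_j=0$ unless $n\in\{d_j,d_j+1\}$. We can take $d_j=3j/h-1$ if $h\mid j$, and $d_j\in\{3\lfloor j/h\rfloor,3\lfloor j/h\rfloor+1\}$ otherwise.
\end{Th}

The second says that such a concentration determines the $K$-groups of any graded algebra.

\begin{Th}\label{general}
Let $k$ be a perfect field of characteristic $p>0$, and let $R=\bigoplus_{j\ge0}R_j$ be a finite-dimensional graded $k$-algebra with $R_0=k^N$ and radical $J$. Suppose that there are integers $d_j\ge0$, for $j\ge1$, such that
\[
\HH_n(R)_j=0\ \text{ for } n\notin\{d_j,d_j+1\},\qquad d_j\le\max\{1,d_{pj}\},\qquad d_j\to\infty .
\]
Define $\chi_j$ by \eqref{chi} from the graded Cartan matrix of $R$. Then $(-1)^{d_j}\chi_j\ge0$, and for $n\ge1$ we have $K_n(R,J)\cong\bigoplus_{i\ge1}\WW_{S(n,i)}(k)$, with $S(n,i)$ as in Theorem \ref{main}.
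\end{Th}

Let us compare these results with earlier work. The part of Theorem \ref{main} that is seen by $\mathbb A^1$-homotopy invariants comes from a standard homotopy argument; compare \cite{GRSS}. The substance of the theorem is the group $K_n(\Lambda,J)$. For the smallest mesh algebra $k[x]/(x^2)$, part (2) is due to Hesselholt and Madsen \cite{HM}, who went on to treat all truncated polynomial algebras \cite{HM2}. Further monomial algebras and cusps are treated in \cite{Ang,HN}.

Our proof of Theorem \ref{general} follows the induction on the $p$-adic valuation of the weight used by Speirs \cite{Speirs} and by Hesselholt and Nikolaus \cite{HN}. Those papers start from a monoid basis and from the action of Connes' operator on its cyclic bar construction. We need neither. They are replaced by Lemma \ref{step}, which also solves the extension problems.

In characteristic zero, Etingof and Eu \cite{EE} computed the cyclic homology of the preprojective algebras from degree bounds and the Cartan determinant, and part (1) for these algebras follows from their work. We borrow their use of degree bounds. See \cite{Eu,AnS} for extensions of their method, and \cite{ES} for the Hochschild homology of the preprojective algebras over $\Z$. For general mesh algebras the degree bounds leave three possible degrees in each weight. We remove one of them, in all characteristics, by a vanishing result for twisted traces.

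\subsection{Conventions}
Modules are right modules, and paths are composed from left to right. We write $D=\Hom_k(-,k)$. A \textit{graded algebra} is a finite-dimensional algebra $R=\bigoplus_{j\ge0}R_j$ with $R_0=k^N$. Its radical is $J=R_{>0}$, and its graded Cartan matrix has entries $\sum_j\dim(e_uR_je_v)x^j$. Gradings induced by this one are called \textit{weights}. The shift of a spectrum is written $[1]$. A spectrum is \textit{$d$-connective} (resp.\ \textit{$d$-truncated}) if its homotopy groups vanish below (resp.\ above) degree $d$.

\section{Preliminary}

\subsection{$K$-groups of stable categories}
For a self-injective algebra $R$, put $G(R)=K(\module R)$. The connective spectrum $K(\umod R)$ fits into the localization sequence
\[
K(R)\xrightarrow{\ c\ }G(R)\longrightarrow K(\umod R);
\]
see \cite{Schl}. We write $K(R,J)$ for the fiber of $K(R)\to K(R/J)$. Since $J$ is nilpotent, $K_0(R,J)=0$.

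\begin{Prop}\label{split}
Let $R$ be a self-injective graded algebra with $K_0(\umod R)\cong\Z^\rho\oplus\bigoplus_i\Z/q_i$. Then
\[
K(\umod R)\simeq\bigl(K(k)\oplus K(k)[1]\bigr)^\rho\oplus\bigoplus_iK(k)/q_i\oplus K(R,J)[1].
\]
\end{Prop}

\begin{proof}
The maps $R_0\to R\to R_0$ give $K(R)\simeq K(R_0)\oplus K(R,J)$. Let $H\colon R\to R[s]$ send $a\in R_j$ to $as^j$. By homotopy invariance \cite{Qu}, $G(R)\to G(R[s])$ is an equivalence. The derived evaluations $G(R[s])\to G(R)$ at $s=0$ and $s=1$ are both left inverse to it, so they are homotopic. Precomposing with $K(R)\xrightarrow{H}K(R[s])\to G(R[s])$ shows that $c$ is homotopic to the composite $K(R)\to K(R_0)\to K(R)\xrightarrow{c}G(R)$. Hence $c$ is null on $K(R,J)$.

By d\'evissage, $G(R)\simeq K(k)^N$. By additivity, the restriction of $c$ to $K(R_0)=K(k)^N$ is given by the Cartan matrix. Bringing this matrix to Smith normal form gives the assertion.
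\end{proof}

\subsection{Mesh algebras}
Color the vertices of $\Delta$ by $\Z/2$ so that neighbors have different colors. The vertices of $\Z\Delta$ are the pairs $(i,n)\in\Delta_0\times\Z$ such that $i$ has color $n$ modulo $2$. There is an arrow $(i,n)\to(i',n+1)$ whenever $i$ and $i'$ are neighbors. Every automorphism of $\Z\Delta$ has the form $(i,n)\mapsto(\sigma i,n+\ell)$ with $\sigma\in\operatorname{Aut}\Delta$, and we denote it by $(\sigma,\ell)$. Two central automorphisms are
\[
\tau^{-1}=(1,2),\qquad \Sigma=(\sigma_0,h).
\]
Here $\sigma_0$ is the nontrivial automorphism for $A_r$, for $D_r$ with $r$ odd, and for $E_6$, and is the identity otherwise. In the notation of \cite{Asai}, $\Sigma=\pi\tau^{-1}$.

The mesh category $\cA$ is the $k$-linear path category of $\Z\Delta$ modulo the relations saying that, for each vertex $u$, the paths of length two from $u$ to $\tau^{-1}u$ add up to zero. We fix an automorphism $g=(\sigma_g,m)$ with $m\ge1$, and put $Q=\Z\Delta/\langle g\rangle$ and $\Lambda=\cA/\langle g\rangle$. The quiver $Q$ has no multiple arrows. For $g=\tau^{-1}$ we obtain the preprojective algebra $\Pi$.

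We use the following known description of the bimodule resolution; see \cite[Section 4]{Dugas} and \cite{AS}.

\begin{Prop}\label{resol}
The algebra $\Lambda$ is self-injective, and $\Lambda_j=0$ for $j>h-2$. There is an exact sequence of graded bimodules
\[
0\to\Theta\to\bigoplus_{u\in Q_0}\Lambda e_u\otimes e_{\tau^{-1}u}\Lambda\to\bigoplus_{u\to v}\Lambda e_u\otimes e_v\Lambda\to\bigoplus_{u\in Q_0}\Lambda e_u\otimes e_u\Lambda\to\Lambda\to0,
\]
whose projective terms $U_2,U_1,U_0$ are generated in weights $2,1,0$. The bimodule $\Theta$ is free as a right module on an element $\theta$ of weight $h$, and $a\theta=\theta\mu(a)$ for a graded automorphism $\mu$ of $\Lambda$ with $\mu(e_u)=e_{\Sigma u}$.
\end{Prop}

In particular, $\Theta$ is invertible. We write $\Theta^s$, $s\in\Z$, for its tensor powers.

Let $L$ be the free abelian group on the vertices of $\Z\Delta$ modulo the elements $u-\sum_{u\to v}v+\tau^{-1}u$. This is the root lattice of $\Delta$. On it $\tau$ acts as a Coxeter transformation and $\Sigma$ acts as $-1$.

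\begin{Lem}\label{det}
With $O$ running over the $\Sigma$-orbits in $Q_0$, we have
\[
\det C(x)=\frac{\prod_O\bigl(1-(-x^h)^{|O|}\bigr)}{\det(1-x^mg\mid L)}.
\]
\end{Lem}

\begin{proof}
Let $M$ be the adjacency matrix of $Q$, and let $P$ and $P'$ be the permutation matrices of $\Sigma$ and $\tau^{-1}$. Tensoring the sequence of Proposition \ref{resol} with the simple modules gives
\[
(1-xM+x^2P')\,C(x)=1+x^hP.
\]
The determinant of the right-hand side is the stated numerator.

The defining relations of $L$ form a square presentation matrix over $\Z[g^{\pm1}]$. After substituting $g=x^m$ and conjugating by a diagonal matrix of powers of $x$, it becomes $1-xM+x^2P'$. Its determinant is therefore the characteristic polynomial of $g$ on $L$, evaluated at $x^m$, up to a unit of $\Q[x^{\pm1}]$. As $g$ has finite order on $L$, comparing constant terms gives the stated denominator.
\end{proof}

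\subsection{Cyclic homology}
The following formula is due to Igusa \cite{Igusa}. It appears in \cite{EG,EE} in the equivalent form $\prod_j(1-x^j)^{-\chi_j}=\prod_s\det C(x^s)$.

\begin{Prop}\label{igusa}
Let $R$ be a graded algebra over $\Q$, and define $\chi_j$ by \eqref{chi}. Then $\chi_j=\sum_n(-1)^n\dim\HC_n(R)_j$ for all $j\ge1$.
\end{Prop}

\section{The Hochschild homology of mesh algebras}

In this section we prove Theorem \ref{pure}. Hochschild homology commutes with extension of the base field, so we assume that $k$ is algebraically closed.

\subsection{Twisted traces}

\begin{Def}
Let $\gamma=(\sigma,\ell)$ be an automorphism of $\Z\Delta$ with $\ell\ge1$. A \textit{$\gamma$-trace} is a linear form $f\colon\Pi_\ell\to k$ for which there is $\lambda\in k^\times$ such that
\begin{equation}\label{rot}
f(uv)=\lambda^{|u|}f(v\,\sigma(u))
\end{equation}
for all homogeneous $u,v\in\Pi$ with $|u|+|v|=\ell$. We call $\gamma$ \textit{traceless} if every $\gamma$-trace is zero.
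\end{Def}

Taking $u=e_i$ shows that a $\gamma$-trace is supported on the paths from a vertex $i$ to $\sigma i$.

\begin{Lem}\label{totrace}
Let $s,j$ be integers with $j-sh\ge1$. If $\HH_0(\Lambda,\Theta^s)_j\ne0$, then $m$ divides $j$, and $\gamma=g^{j/m}\Sigma^{-s}$ is not traceless.
\end{Lem}

\begin{proof}
By assumption there is a nonzero linear form on $\Lambda_{j-sh}$ taking equal values on $uv$ and $v\,\mu^{-s}(u)$. It is supported on paths from a vertex $y$ of $Q$ to $\Sigma^{-s}y$. Lifting such a path to $\Z\Delta$ shows that $m\mid j$, and that the lift goes from some vertex $y$ to $\gamma y$.

The automorphism $\mu$ sends each arrow $\alpha$ to a scalar multiple of $\Sigma\alpha$, so it lifts to an automorphism $\tilde\mu$ of $\cA$ that acts as $\Sigma$ on objects. Put $\tilde\gamma=g^{j/m}\tilde\mu^{-s}$. We obtain a nonzero linear form $f_1$ on $\bigoplus_y\cA(y,\gamma y)$ with $f_1(uv)=f_1(v\,\tilde\gamma(u))$.

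Write $\tilde\gamma(\alpha)=c_\alpha\gamma(\alpha)$ for each arrow $\alpha$. The mesh relation is the only linear relation among the paths of length two in a mesh, so the product $c_\alpha c_{\alpha'}$ is the same for all these paths $\alpha\alpha'$. Hence there are scalars $c_y\in k^\times$ with $c_\alpha=c_y^{-1}c_z$ for each arrow $\alpha\colon y\to z$: choose them on a slice, which is a tree, and extend mesh by mesh. Multiplying $f_1$ by $c_y$ on $\cA(y,\gamma y)$ gives a nonzero form $f_2$ with $f_2(uv)=f_2(v\,\gamma(u))$.

The translation $\tau$ acts on the space of all forms with this property. Taking $v$ to be an identity shows that $\gamma$ acts trivially on this space. Since $\gamma^6$ is a nontrivial power of $\tau$, the operator $\tau$ has finite order, and so it has an eigenvector. Thus we may assume $f_2\circ\tau^{-1}=\lambda^2f_2$ for some $\lambda\in k^\times$. For a path $w$ starting at $(i,n)$, the value $\lambda^{-n}f_2(w)$ now depends only on the image of $w$ in $\Pi$. These values, extended by zero, define a nonzero $\gamma$-trace.
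\end{proof}

\subsection{Vanishing of twisted traces}

\begin{Lem}\label{list}
Let $w\ge1$. The automorphism $(\sigma,2w)$ is traceless in the following cases.
\begin{center}
\begin{tabular}{c|l}
$\Delta$ & condition\\ \hline
$A_r$ & $\sigma=1$\\
$D_r$ & $\sigma=1$ and $w$ odd;\quad $\sigma$ of order $2$ and $w$ even;\quad $\sigma$ of order $3$ and $w=2$\\
$E_6$ & $\sigma=1$ and $w=1,4,5$;\quad $\sigma\ne1$ and $w=3,4$\\
$E_7$ & $w=1,5,6,7$\\
$E_8$ & $w=1,6,7,10,11,12,13$
\end{tabular}
\end{center}
\end{Lem}

\begin{proof}
Let $f$ be a trace, and put $\kappa=\lambda^2$. We refer to an application of \eqref{rot} as a \textit{rotation}.

Consider a chain $i_1,\dots,i_q$ in $\Delta$ that is fixed pointwise by $\sigma$, where $i_1$ is a leaf and $i_2,\dots,i_{q-1}$ have two neighbors each. Let $z_l$ be the path $i_l\to i_{l-1}\to i_l$, and put $z_1=0$. By the mesh relations, a closed path of length $2w$ at $i_l$ inside the chain equals $\pm z_l^w$. Rotating one arrow shows that $f(z_l^w)$ is a multiple of $f(z_{l-1}^w)$. Thus
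\begin{equation}\label{chain}
\text{$f$ vanishes on closed paths that stay inside such a chain.}
\end{equation}
This settles type $A$.

In the other types, let $o$ be the branch vertex. Let $a,b,c$ be the closed paths of length two from $o$ into the three arms, ordered by increasing length of the arm. Then $a+b+c=0$, and $a,b$ generate $e_o\Pi e_o$. A path from $i$ to $\sigma i$ either stays in an arm fixed by $\sigma$, or passes through $o$ and can be rotated to a closed path at $o$. By \eqref{chain}, it suffices to show that $f$ vanishes on the words of length $w$ in $a$ and $b$.

\smallskip
(Type $D_r$) We have $a^2=b^2=0$, so only alternating words matter. Let $\sigma=1$ and $w$ be odd. For $w=1$ we use \eqref{chain}. For $w\ge3$, rotating the first letter produces $a^2$ or $b^2$. If $\sigma$ has order $2$, we may assume that it exchanges $a$ and $b$, and for even $w$ the same rotation produces $a^2$ or $b^2$. If $\sigma$ has order $3$, we may assume $\sigma(a)=b$. Then $c^2=0$ gives $ba=-ab$, and $f(ab)=\kappa f(b^2)=0$.

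\smallskip
(Type $E_r$, $\sigma=1$, $w\le7$) We have $a^2=b^3=c^{r-3}=0$. Call a word \textit{admissible} if it is a cyclic permutation of a product of blocks $ab$ and $abb$. By rotation and \eqref{chain}, $f$ vanishes on all other words. If $v$ is a word of length at most $w-r+3$, then expanding $f(c^{w-|v|}v)=0$, with $|v|$ the number of letters, gives
\begin{equation}\label{ends}
\sum_{u\text{ admissible of length $w$, ending in }v}f(u)=0.
\end{equation}
\begin{itemize}
\item For $w=1$ there is no admissible word.
\item For $(r,w)=(6,4)$, the admissible words are $abab$ and $baba$. Use \eqref{ends} with $v=a$.
\item For $(r,w)=(6,5),(7,7),(8,7)$, the admissible words are the rotations of a single word, and exactly one of them ends in $bb$. Use \eqref{ends} with $v=bb$.
\item For $(r,w)=(7,5)$, the admissible words are the five rotations of $u=ababb$. Suppose $f(u)\ne0$. Then $\kappa^5=1$, and $v=a$ gives $\kappa^{-1}+\kappa^{-3}=0$. Hence $\kappa=1$ and $2=0$ in $k$. Now $v=b$ gives $3=0$, a contradiction.
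\item For $(r,w)=(7,6),(8,6)$, the admissible words are the rotations of $u=(ab)^3$ and $u'=(abb)^2$. Taking $v=a$ shows that $f(u)$ and $f(u')$ are both zero or both nonzero. In the latter case $\kappa^2=\kappa^3=1$, so $\kappa=1$. Then $v=a$ and $v=b$ give $f(u)+f(u')=0$ and $f(u)+2f(u')=0$, a contradiction.
\end{itemize}

For the remaining cases, write $a=\alpha\alpha^*$, where $\alpha$ is the arrow from $o$ into the shortest arm. Then $\alpha^*\alpha=0$. Put $U=\alpha^*b\alpha$ and $V=\alpha^*b^2\alpha$, and give them sizes $2$ and $3$. By rotating $\alpha$, we see that the value of $f$ on a word beginning with $a$ is zero or a nonzero multiple of its value on a word of size $w$ in $U$ and $V$. Also, $\alpha^*c^q\alpha$ is, up to sign, the sum of all words of size $q+1$ in $U$ and $V$, for $q\ge1$.

\smallskip
(Type $E_6$, $\sigma\ne1$) Here $\sigma(a)=a$ and $\sigma(b)=c=-a-b$. Since $b^w=0$ for $w=3,4$, rotation reduces us to words beginning with $a$. For $w=4$ we only need $f(U^2)=0$, and $U^2=-\alpha^*c^3\alpha=0$. For $w=3$ we only need $f(ab^2)=0$. This follows from
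\[
0=f(b^3)=\kappa f(b^2c)=-\kappa f(b^2a)=-f(ab^2).
\]

\smallskip
(Type $E_8$, $10\le w\le13$) From $c^5=c^6=c^7=0$ we obtain
\[
U^3+V^2=0,\qquad U^2V+UVU+VU^2=0,\qquad U^4+UV^2+VUV+V^2U=0.
\]
Hence
\[
V^2=-U^3,\qquad VUV=U^4,\qquad U^3V=VU^3,\qquad U^4V=-VU^4,
\]
where the last two identities come from computing $V^3$ and $VUV^2$ in two ways. A cyclic word of size less than $14$ with at least two letters $V$ contains $V^2$ or $VUV$. So $f$ is determined by one value $\xi$, where $\xi=f(U^{w/2})$ for even $w$ and $\xi=f(U^sV)$, $s=(w-3)/2$, for odd $w$.

Suppose $\xi\ne0$. We claim that $\kappa=1$. For $w=10$, rotating $U^5=(UV)^2$ gives $\kappa^2=\kappa^5=1$. For $w=12$, rotating $U^6=V^4$ gives $\kappa^2=\kappa^3=1$. For $w=11,13$, a full rotation gives $\kappa^w=1$, and rotating $U^3$ gives $\kappa^6=1$ because $U^3V=VU^3$. This proves the claim, so $f$ is invariant under cyclic permutations of words in $U,V$.

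Now multiply $U^2V+UVU+VU^2=0$ on the right by $V$, $UV$ or $U^{s-2}$, and apply $f$. For $w=10$ we get $-\xi+\xi-\xi=0$, and for $w=12$ we get $\xi+\xi-\xi=0$. For odd $w$ we get $3\xi=0$, while $U^4V=-VU^4$ gives $2\xi=0$. In every case $\xi=0$, a contradiction.
\end{proof}

\begin{Prop}\label{oneof}
Let $\gamma=(\sigma,\ell)$ with $0<\ell<h$. Then $\gamma$ or $\Sigma\gamma^{-1}=(\sigma_0\sigma^{-1},h-\ell)$ is traceless.
\end{Prop}

\begin{proof}
We check that one of the two appears in Lemma \ref{list}. In type $A$, one of $\sigma$ and $\sigma_0\sigma^{-1}$ is trivial. In the other types $\ell=2w$ is even.

In type $D_r$, let $\psi$ be an involution of $\Delta$. The pair $(\psi^e,2w)$ corresponds to $(\psi^{r-e},2(r-1-w))$, so the parity of $e+w$ changes, and Lemma \ref{list} covers odd $e+w$. If $\sigma$ has order $3$, then $h=6$, and $w=1$ corresponds to $w=2$.

In type $E_6$, the pair $(1,2w)$ corresponds to $(\sigma_0,2(6-w))$. In types $E_7$ and $E_8$, the number $w$ corresponds to $9-w$ and $15-w$ respectively. In each case the table contains one member of every pair.
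\end{proof}

\subsection{Proof of Theorem \ref{pure}}

\begin{proof}
Splicing the sequence of Proposition \ref{resol} gives a projective bimodule resolution of $\Lambda$ with $U_q\otimes_\Lambda\Theta^i$ in degree $3i+q$, for $q=0,1,2$. In the resulting complex for $\HH_*(\Lambda)$, the term of degree $3i+q$ lies in weights from $ih+q$ to $ih+q+h-2$. Hence weight $j=ih$ occurs only in degrees $3i-1$ and $3i$. This proves the theorem when $h\mid j$.

Let $ih<j<(i+1)h$. Then weight $j$ occurs only in degrees $3i$, $3i+1$ and $3i+2$. We must show that $\HH_{3i}(\Lambda)_j$ and $\HH_{3i+2}(\Lambda)_j$ are not both nonzero. The first group is the cokernel of the map from degree $3i+1$ to degree $3i$ in weight $j$, so it equals $\HH_0(\Lambda,\Theta^i)_j$.

For the second group we work in the stable category of the self-injective algebra $\Lambda^e$. Its Serre functor is $X\mapsto\Omega(D\Lambda\otimes_\Lambda X\otimes_\Lambda D\Lambda)$. We have $D\HH_{3i+2}(\Lambda)\cong\uHom(\Omega^{3i+2}\Lambda,D\Lambda)$, so Serre duality gives graded isomorphisms
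\[
\HH_{3i+2}(\Lambda)\cong\uHom(D\Lambda,\ D\Lambda\otimes_\Lambda\Theta^{i+1}\otimes_\Lambda D\Lambda)\cong\uHom(\Theta^{-i-1},D\Lambda).
\]
The last space is a quotient of $\Hom_{\Lambda^e}(\Theta^{-i-1},D\Lambda)=D\HH_0(\Lambda,\Theta^{-i-1})$. Thus $\HH_{3i+2}(\Lambda)_j\ne0$ implies $\HH_0(\Lambda,\Theta^{-i-1})_{-j}\ne0$.

If both groups were nonzero, Lemma \ref{totrace} would show that neither $\gamma=g^{j/m}\Sigma^{-i}$ nor $g^{-j/m}\Sigma^{i+1}=\Sigma\gamma^{-1}$ is traceless. This contradicts Proposition \ref{oneof}.
\end{proof}

\section{The relative $K$-groups of graded algebras}

In this section we prove Theorem \ref{general} and keep its hypotheses. We put $W=W(k)$ and write $\T$ for the circle group.

\subsection{Topological cyclic homology}
We use the following known facts.

(T1) We have $K(R,J)\simeq\TC(R,J)$ \cite{McC,DGM}. For an $\F_p$-algebra, $\TC$ is the fiber of
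\[
\varphi^{h\T}-\can\colon\THH^{h\T}\to\THH^{t\T}\simeq(\THH^{tC_p})^{h\T}.
\]
For a spectrum $X$ with $\T$-action, the fiber of $\can\colon X^{h\T}\to X^{t\T}$ is $X_{h\T}[1]$. See \cite[Corollaries 1.5, I.4.3 and Lemma II.4.2]{NS}.

(T2) With $|\beta|=2$ and $|t|=-2$, we have
\begin{gather*}
\pi_*\THH(k)=k[\beta],\qquad \pi_*\THH(k)^{h\T}=W[\beta,t]/(\beta t-p),\\
\pi_*\THH(k)^{t\T}=W[t^{\pm1}],\qquad \pi_*\THH(k)^{tC_l}=(W/l)[t^{\pm1}].
\end{gather*}
The Frobenius identifies $\THH(k)^{tC_p}$ with $\THH(k)[\beta^{-1}]$, and $\THH(R)/\beta$ is the Hochschild complex of $R$ over $k$. See \cite[Section 5]{HM}, \cite[Section IV.4]{NS} and \cite[Section 6]{BMS}.

(T3) A grading or a decreasing filtration of a ring induces one on its $\THH$. The Frobenius multiplies weights and filtration degrees by $p$, and the associated graded object is the $\THH$ of the associated graded ring, compatibly with the Frobenius \cite[Section 3 and Appendix A]{AMMN}. The construction applies in the same way to a graded ring filtered by homogeneous ideals.

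For $j\ge1$, let $Z(j)$ be the weight $j$ part of $\THH(R)$, and put
\[
\TC^-(j)=Z(j)^{h\T},\qquad \TP(j)=Z(j)^{t\T}.
\]
The groups $\TP_n(j)$ are $W$-modules depending only on the parity of $n$. The Frobenius is a map $\varphi\colon Z(j)\to Z(pj)^{tC_p}$.

\subsection{Reduction to radical square zero}

\begin{Lem}\label{sqzero}
For every $j\ge1$ the following hold.
\begin{itemize}
\item[(1)] The Frobenius induces an equivalence $Z(j)[\beta^{-1}]\simeq Z(pj)^{tC_p}$.
\item[(2)] The modules $\TP_n(j)$ have finite length, and they vanish if $p\nmid j$.
\item[(3)] The numbers $\eta(j)=\len\TP_1(j)-\len\TP_0(j)$ satisfy $\eta(pj)-\eta(j)=\chi_j$.
\end{itemize}
\end{Lem}

\begin{proof}
Filter $R$ by $F^0=R$ and $F^s=R_{\ge s+1}$ for $s\ge1$. This filtration is multiplicative, and $\gr R=R_0\oplus J$ with zero multiplication on $J$. The induced filtration of $Z(j)$ is finite, since $F^sZ(j)=0$ for $s\ge j$.

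Choose homogeneous bases of the spaces $e_uJe_v$. They are the nonzero nonidentity morphisms of a finite pointed category with $N$ objects, in which any composite of two of them is zero. Its algebra is $\gr R$. Let $B(j)=\bigvee_sB(j,s)$ be the weight $j$ part of its cyclic bar construction, decomposed by filtration degree. This is a finite pointed $\T$-CW complex, and its cells other than the base point have the form $\T/C_l\times D^n$.

As for pointed monoids (see \cite[Section 4]{Speirs}), we have $\gr^sZ(j)\simeq\THH(k)\otimes B(j,s)$. The Frobenius is induced by that of $\THH(k)$ and by the homeomorphism $B(j,s)\cong B(pj,ps)^{C_p}$, which is equivariant along $\T\cong\T/C_p$. Moreover, $C_p$ acts freely on $B(j,s)$ away from the base point unless $p$ divides both $j$ and $s$.

(1) The functor $(\THH(k)\otimes-)^{tC_p}$ vanishes on finite free $C_p$-complexes. Hence $(\gr^sZ(pj))^{tC_p}=0$ for $p\nmid s$. For the same reason and by (T2),
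\[
(\gr^{ps}Z(pj))^{tC_p}\simeq\THH(k)^{tC_p}\otimes B(j,s)\simeq\gr^sZ(j)[\beta^{-1}].
\]
Descending induction on $s$ now shows that $F^sZ(j)[\beta^{-1}]\to(F^{ps}Z(pj))^{tC_p}$ is an equivalence. Take $s=0$.

(2) The spectrum $\TP(j)$ has a finite filtration with one quotient for each cell $\T/C_l\times D^n$ of $B(j)$. That quotient is
\[
\bigl(\THH(k)\otimes(\T/C_l)_+[n]\bigr)^{t\T}\simeq\THH(k)^{tC_l}[n+1].
\]
By (T2), its homotopy groups are $W/l$ in degrees congruent to $n+1$ modulo $2$, and zero otherwise. If $p\nmid j$, every $l$ is prime to $p$. This proves (2).

(3) The difference of lengths is additive in exact sequences of $2$-periodic modules. So $\eta(j)=\sum(-1)^nv_p(l)$, the sum being over the cells $\T/C_l\times D^n$ of $B(j)$. The cells of $B(pj)$ with $p\mid l$ form $B(pj)^{C_p}\cong B(j)$, where their isotropy groups have order $l/p$. Therefore $\eta(pj)-\eta(j)$ is the reduced Euler characteristic of $B(j)/\T$.

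The reduced rational homology of $B(j)/\T$ is the weight $j$ cyclic homology of the $\Q$-algebra of our pointed category. That algebra has the same graded Cartan matrix as $R$, so Proposition \ref{igusa} gives (3).
\end{proof}

\subsection{From weight $j$ to weight $pj$}

\begin{Lem}\label{step}
Let $j\ge1$ and $d=d_j$.
\begin{itemize}
\item[(1)] The map $\can\colon\TC^-_n(j)\to\TP_n(j)$ is bijective for $n\le d$ and surjective for $n=d+1$.
\item[(2)] The map $\varphi^{h\T}\colon\TC^-_n(j)\to\TP_n(pj)$ is bijective for $n\ge d$.
\item[(3)] We have $\TP_d(pj)\cong\TP_d(j)$. The module $E=\TP_{d+1}(pj)$ satisfies
\[
pE\cong\TP_{d+1}(j),\qquad \len(E/pE)=(-1)^d\chi_j.
\]
\end{itemize}
\end{Lem}

\begin{proof}
By hypothesis, $Z(j)/\beta$ has homotopy only in degrees $d$ and $d+1$.

(1) As $Z(j)$ is bounded below, it is $d$-connective. So the fiber $Z(j)_{h\T}[1]$ of $\can$ is $(d+1)$-connective.

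(2) The map $\beta\colon\pi_nZ(j)\to\pi_{n+2}Z(j)$ is injective for $n\ge d-1$ and surjective for $n\ge d$. Hence the fiber of $Z(j)\to Z(j)[\beta^{-1}]$ is $(d-2)$-truncated. By Lemma \ref{sqzero} (1), this is the fiber of $\varphi$. Homotopy fixed points preserve $(d-2)$-truncated spectra, and (2) follows.

(3) The Frobenius is semilinear over the Frobenius automorphism of $W$. Twisting by this automorphism does not change the isomorphism class of a module of finite length. Thus (1) and (2) for $n=d$ give the first assertion. They also give
\[
\TC^-_{d+1}(j)\cong E,\qquad \TC^-_{d-1}(j)\cong\TP_{d-1}(j)\cong\TP_{d+1}(j).
\]
Consider the maps
\[
\TC^-_{d+1}(j)\xrightarrow{\ t\ }\TC^-_{d-1}(j)\xrightarrow{\ \beta\ }\TC^-_{d+1}(j),
\]
whose composite is multiplication by $p$. The first is surjective by (1), because $t$ is invertible on $\TP_*(j)$. The second is injective, because $\TC^-(j)/\beta=(Z(j)/\beta)^{h\T}$ is $(d+1)$-truncated. Hence $pE\cong\TP_{d+1}(j)$. Finally, by Lemma \ref{sqzero} (3),
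\[
\len(E/pE)=\len\TP_{d+1}(pj)-\len\TP_{d+1}(j)=(-1)^d\bigl(\eta(pj)-\eta(j)\bigr)=(-1)^d\chi_j.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{general}}

\begin{proof}
The inequality $(-1)^{d_j}\chi_j\ge0$ is contained in Lemma \ref{step} (3).

The connectivity of $Z(j)$ tends to infinity. So $\bigoplus_jZ(j)\simeq\prod_jZ(j)$, and homotopy fixed points and the Tate construction can be computed factor by factor. By (T1), $K(R,J)$ is the product, over the positive integers $j_0$ prime to $p$, of the fibers of
\[
\delta=\varphi^{h\T}-\can\colon\prod_{r\ge0}\TC^-(j_r)\longrightarrow\prod_{r\ge0}\TP(j_r),\qquad j_r=p^rj_0.
\]

Fix $j_0$ and $n\ge1$. By the hypotheses on $d_j$, the set of $r$ with $d_{j_r}\le n$ is an initial segment $\{0,\dots,s-1\}$, possibly empty. On $\pi_n$, the equation $\delta(x)=y$ reads
\[
\varphi^{h\T}(x_{r-1})-\can(x_r)=y_r\qquad(r\ge1).
\]
There is no equation for $r=0$, since $\TP(j_0)=0$. By Lemma \ref{step}, $\varphi^{h\T}$ is bijective on $\TC_n^-(j_r)$ for $r<s$, and $\can$ is bijective on it for $r\ge s$. Given $y$ and $x_s$, the equations with $r\le s$ therefore determine $x_{s-1},\dots,x_0$, and those with $r>s$ determine $x_{s+1},x_{s+2},\dots$. Thus $\pi_n\delta$ is surjective, with kernel $\TC^-_n(j_s)\cong\TP_n(j_s)$. As $\pi_{n+1}\delta$ is surjective too, $\pi_n$ of the fiber of $\delta$ is $\TP_n(j_s)$.

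For a $W$-module $E$ of finite length, call the nonzero numbers $\len(p^lE/p^{l+1}E)$, $l\ge0$, its \textit{columns}. Then $E\cong\bigoplus_{i\ge1}W_{s_i}(k)$, where $s_i$ is the number of columns that are at least $i$. The columns of a nonzero module $E$ are those of $pE$ together with $\len(E/pE)$.

Starting from $\TP_n(j_0)=0$, Lemma \ref{step} (3) shows that the columns of $\TP_n(j_s)$ are the nonzero numbers $(-1)^{n-1}\chi_{j_r}$ with $r<s$ and $d_{j_r}\equiv n-1\pmod2$. An inequality $(-1)^{n-1}\chi_j\ge1$ already forces $d_j\equiv n-1\pmod 2$. Hence
\[
\TP_n(j_s)\cong\bigoplus_{i\ge1}W_{s_i}(k),\qquad s_i=\bigl|S(n,i)\cap\{j_0,j_1,j_2,\dots\}\bigr|.
\]
This vanishes for all but finitely many $j_0$. Summing over $j_0$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{split}. For the rest, let $d_j$ be the integers of Theorem \ref{pure}. In both cases below we obtain $(-1)^{d_j}\chi_j\ge0$, so these integers agree with \eqref{dj} whenever $\chi_j\ne0$.

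(1) The groups $K_n(\Lambda,J)$ are $\Q$-vector spaces \cite{Weibel}. By Goodwillie's theorem \cite{Good}, they are therefore the relative cyclic homology groups $\HC_{n-1}(\Lambda,J)$ taken over $\Q$. Write $\Lambda=k\otimes_\Q\Lambda'$, where $\Lambda'$ is the mesh algebra over $\Q$. In each weight $j\ge1$ there are exact sequences \cite[Theorem 4.1.13]{Loday}
\[
0\to\HC_{n-1}(\Lambda')_j\to\HH_n(\Lambda')_j\to\HC_n(\Lambda')_j\to0.
\]
By Theorem \ref{pure}, $\HC_*(\Lambda')_j$ is concentrated in degree $d_j$, and Connes' operator maps $\HH_{d_j}(\Lambda')_j$ isomorphically onto $\HH_{d_j+1}(\Lambda')_j$. Their common dimension is $(-1)^{d_j}\chi_j$, by Proposition \ref{igusa}.

So the weight $j$ mixed complex of $\Lambda'$ is quasi-isomorphic to the free mixed complex on $|\chi_j|$ generators of degree $d_j$. The mixed complex of $\Lambda$ over $\Q$ is the tensor product of those of $k$ and $\Lambda'$ \cite[Section 4.3]{Loday}. Its cyclic homology in weight $j$ and degree $n-1$ is thus
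\[
\HH_{n-1-d_j}(k/\Q)^{|\chi_j|}=\bigl(\Omega^{\,n-1-d_j}_{k/\Q}\bigr)^{|\chi_j|}.
\]

(2) We check the hypotheses of Theorem \ref{general}. Clearly $d_j\to\infty$. If $j<h$, then $d_j\le1$. If $i=\lfloor j/h\rfloor\ge1$, then
\[
d_j\le3i+1\le6i-1\le3\lfloor pj/h\rfloor-1\le d_{pj}.
\]
So Theorem \ref{general} applies, and it gives the assertion.
\end{proof}

For a finite field, $K_{2i-1}(\F_q)\cong\Z/(q^i-1)$ and $K_{2i}(\F_q)=0$ for $i\ge1$ \cite{Qu2}. Substituting these groups in Theorem \ref{main} gives the following.

\begin{Cor}\label{finite}
Let $k=\F_q$. Then $K_1(\umod\Lambda)\cong\Z^\rho\oplus\bigl(K_0(\umod\Lambda)\otimes\Z/(q-1)\bigr)$, and for $n\ge2$,
\[
K_n(\umod\Lambda)\cong\Bigl(K_0(\umod\Lambda)\otimes\Z/(q^{\lceil n/2\rceil}-1)\Bigr)\oplus\bigoplus_{i\ge1}\WW_{S(n-1,i)}(\F_q).
\]
\end{Cor}

\begin{Ex}
Let $k$ be perfect of characteristic $p>0$.

(1) For $\Delta=A_2$ and $m=1$ we have $\Lambda=k[x]/(x^2)$ and $\det C(x)=1+x$. Thus $\chi_j=1$ and $d_j=j-1$ for odd $j$, and $\chi_j=0$ for even $j$. We get $K_{2i}(\Lambda,J)=0$ and $K_{2i-1}(\Lambda,J)\cong\WW_{\{1,3,\dots,2i-1\}}(k)$, in agreement with \cite{HM}.

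(2) Let $\Pi$ be the preprojective algebra of type $E_8$. Then $\det C(x)=(1+x^{30})^8/\Phi_{30}(x^2)$, where $\Phi_{30}$ is the cyclotomic polynomial. The nonzero values of $\chi_j$ are $\chi_{2l}=-1$ for $l$ prime to $30$, and $\chi_{30l}=8$ for odd $l$. Hence, for $n\ge1$,
\[
K_n(\Pi,J)\cong\begin{cases}
\WW_S(k),\quad S=\{l\mid\gcd(l,30)=1,\ l<15\lceil n/3\rceil\} & (n\text{ even}),\\
\WW_S(k)^8,\quad S=\{l\mid l\text{ odd},\ 3l\le n\} & (n\text{ odd}).
\end{cases}
\]
By \cite{Asai}, $K_0(\umod\Pi)\cong(\Z/2)^8$. Over $\F_7$, for instance, we obtain
\[
K_3(\umod\Pi)\cong(\Z/2)^8\oplus\Z/49\oplus(\Z/7)^2.
\]
\end{Ex}

\end{document}
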